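\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}

\newcommand{\bS}{\mathbf S}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bM}{\mathbf M}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ul}{\underline}
\newcommand{\head}[1]{\medskip\par\noindent\textbf{#1}}

\title{Set Agreement by Sharing All You Know Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study what agents can achieve by repeatedly reading each other's databases when they are uncertain about who reads whom. The uncertainty is given by a reading event model, in the sense of Baltag and Smets. The \emph{oblivious message adversaries} of distributed computing are a special case. It is known to be decidable whether such an adversary allows consensus. We prove that, for every $k\geq 2$, it is \emph{undecidable} whether it allows \emph{$k$-set agreement}. For reading event models, this holds already over a fixed finite set of agents. The proof gives an exact algebraic criterion for $2$-set agreement in a class of models, and then encodes finitely presented rings in this criterion. In contrast, one can decide whether a given formula about common distributed knowledge is eventually achieved, so no such formula characterizes set agreement.
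\end{abstract}

\section{Introduction}

Consider agents who proceed in rounds. In each round, every agent gains access to the databases of some of the others and learns all that they know. She knows whom she reads, but she may be unsure whom the others read. Baltag and Smets \cite{BS20} represent such a round by a \emph{reading event model}, and ask when sharing turns distributed knowledge into common knowledge. Essentially the same structures are a standard model of unreliable networks. There a round is chosen from a fixed set of communication graphs, called an \emph{oblivious message adversary} \cite{CGP} or a \emph{communication pattern} \cite{CDRV}.

\medskip

The basic question about such a model is what its repetition allows the agents to do. The usual yardstick is \emph{$k$-set agreement} \cite{Ch}: every agent starts with an input and has to choose somebody's input, so that at most $k$ different values are chosen. The case $k=1$ is consensus, and it amounts to reaching common knowledge of an input. Coulouma, Godard and Peters \cite{CGP} characterized the oblivious adversaries that allow consensus, and their condition is decidable. For $k\geq 2$, characterizations and bounds are known for special families of adversaries \cite{GP,CFPRRT,SC}. To our knowledge, the general problem has remained open. Afek and Gafni \cite{AG} asked for an algorithm that outputs the computational power of a given adversary, and expected that one exists.

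\medskip

We show that \emph{consensus is the only decidable level}. For every $k\geq 2$, no algorithm can tell from a finite set of communication graphs whether it allows $k$-set agreement. In the classical undecidability theorems of distributed computing \cite{GK,HR}, the hard instance is written into the task. Here the task is fixed, and the instance is just the list of graphs that may occur in a round.

The main tool is a notion of \emph{certificate of impossibility}. Proofs in the style of Sperner's Lemma count executions with signs. A certificate counts them with linear operators, which need not commute and may act on a space of infinite dimension. For a suitable class of models, $2$-set agreement is impossible exactly when a certificate exists. Successive rounds multiply the operators, and this lets a finite model impose the relations of a finitely presented ring.

\medskip

Section~\ref{prelim} recalls reading events, and Section~\ref{main} states the main theorem. Section~\ref{cert} introduces certificates, Section~\ref{compute} shows that their existence is undecidable, and Section~\ref{graphs} transfers this to communication graphs. Section~\ref{know} draws a consequence for epistemic logic, and Section~\ref{compare} discusses related work. The proofs of the lemmas and propositions are in the Appendix. The only non-elementary result they use is the unsolvability of the word problem for monoids.

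\section{Preliminaries}\label{prelim}

The basic definitions are those of \cite{BS20}. Let $A$ be a finite set of agents. An \emph{epistemic model} $\bS$ consists of a set $S$ of states, an equivalence relation $\sim_a$ on $S$ for each $a\in A$, and a truth assignment. For a group $B\subseteq A$ we put $\sim_B\,:=\bigcap_{b\in B}\sim_b$. A function on $S$ is \emph{known to} $B$ if it is constant on each $\sim_B$-class.

\head{Reading events.} A \emph{reading event model} $\bE$ consists of a finite non-empty set $E$ of events, equivalence relations $\sim_a$ on $E$, and a set $\ul e(a)\subseteq A$ for each event $e$ and agent $a$. We say that $a$ \emph{reads} $\ul e(a)$ in $e$. It is required that $a\in\ul e(a)$, and that $e\sim_a f$ implies $\ul e(a)=\ul f(a)$. We put $\ul e(B):=\bigcup_{b\in B}\ul e(b)$.

A $\sim_B$-class of events is \emph{closed} if $\ul e(B)=B$ for its members $e$, and \emph{open} otherwise. So in a closed class the group hears from no outsider. We call $\bE$ \emph{separated} if $\sim_A$ is the identity on $E$.

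\head{Update and composition.} The \emph{product update} $\bS\otimes\bE$ has states $S\times E$, inherits its truth assignment from $\bS$, and has the relations given by
\begin{equation}\label{update}
(s,e)\sim_B(t,f)\quad\text{iff}\quad s\sim_{\ul e(B)}t\ \text{ and }\ e\sim_B f.
\end{equation}
(The clause for singletons is the definition, and the clause for groups follows.) The \emph{composition} $\bE;\bF$ has as events the pairs $e;f$. Its relations are given by the same clause, and $\ul{e;f}(a):=\ul e(\ul f(a))$. Composition is associative and preserves separatedness, and $\bS\otimes(\bE;\bF)\cong(\bS\otimes\bE)\otimes\bF$. We write $\bE^r$ for the composition of $r\geq 1$ copies of $\bE$.

\head{Communication patterns.} A \emph{communication pattern} is a separated reading event model in which $e\sim_a f$ holds iff $\ul e(a)=\ul f(a)$. It is thus just a non-empty set of reflexive directed graphs on $A$. The model $\bS\otimes\bE^r$ then describes $r$ rounds of the full-information protocol under the oblivious message adversary $\bE$ \cite{CDRV}.

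\begin{exam}
Let there be two agents and three events: only $a$ reads the other agent, only $b$ does, or both do. An agent who reads the other cannot tell whether she is being read. This is the lossy link, under which consensus is impossible. If we delete the third event, then both agents know who was read, and both can choose that agent's input.
\end{exam}

\section{Agreeing to disagree, a little}\label{main}

Let $V$ be a finite set of values. The \emph{input model} $\bI_V$ has as states all maps $s:A\to V$, with $s\sim_a t$ iff $s(a)=t(a)$. An event model $\bG$ \emph{yields $k$-set agreement on $V$} if there are \emph{decision functions} $\delta_a$ from the states of $\bI_V\otimes\bG$ to $V$ such that:
\begin{itemize}
\item (Knowledge) $\delta_a$ is known to $a$;
\item (Validity) $\delta_a(s,g)\in s(A)$;
\item (Agreement) $|\{\delta_a(s,g):a\in A\}|\leq k$ at every state $(s,g)$.
\end{itemize}
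We say that $\bE$ \emph{solves} $k$-set agreement on $V$ if some power $\bE^r$ yields it. By K\"onig's Lemma, this is equivalent to the usual requirement that all agents eventually decide in every infinite run.

\begin{lem}\label{basic}
(i) Decision functions always satisfy $\delta_a(s,g)\in s(\ul g(a))$.
(ii) If a composition of event models yields $k$-set agreement on $V$, then so does every composition obtained from it by inserting further factors.
\end{lem}

The following is our main result.

\begin{thm}\label{mainthm}
Let $k\geq 2$, and let $V$ be a finite set with more than $k$ elements.
\begin{enumerate}
\item It is undecidable whether a given communication pattern (oblivious message adversary) solves $k$-set agreement on $V$.
\item There is a finite set of agents, depending only on $k$, over which it is undecidable whether a given reading event model solves $k$-set agreement on $V$.
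\end{enumerate}
Both problems are $\Sigma^0_1$-complete.
\end{thm}

In the first part the number of agents has to vary, since a fixed set of agents carries only finitely many patterns. For $k=2$, the patterns that we construct are far from disconnected. In each of their graphs some agent is read by everybody, and they all yield $3$-set agreement in one round.

Whether a given number of rounds suffices can be checked by exhaustive search. So we obtain:

\begin{cor}
Let $k\geq 2$ and $|V|>k$. No computable function of a communication pattern bounds the number of rounds needed for $k$-set agreement on $V$, over the patterns that solve it.
\end{cor}

\section{Reading everybody or nobody}\label{cert}

We now isolate a class of models for which $2$-set agreement is a problem of linear algebra.

\head{Networks and flows.} A \emph{network} is a finite directed multigraph with at least one arrow and no loops. We write $Q$ for its set of arrows, and $q^-,q^+$ for the tail and head of $q$. For an integer function $h$ on the nodes, put $dh(q):=h(q^+)-h(q^-)$. A \emph{flow} in an abelian group $L$ is a family $(x_q)_{q\in Q}$ of elements of $L$ whose inflow equals its outflow at every node. Equivalently,
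\begin{equation}\label{flow}
\sum_{q\in Q}dh(q)\,x_q=0\quad\text{for all }h.
\end{equation}

The \emph{agents} of a network are its nodes, called \emph{passive}, and its arrows, called \emph{active}. The groups $\{q^-,q\}$ and $\{q,q^+\}$ are its \emph{links}. A \emph{face} is a link or a singleton. Since $|A|\geq 3$, the group $A$ is not a face.

\head{Switch models.} A \emph{switch model} on a network is a separated reading event model in which:
\begin{itemize}
\item a passive agent always reads only herself, and cannot tell any two events apart;
\item in each event, an active agent reads either only herself or all of $A$.
\end{itemize}

\head{The snapshot model.} Every network also has a communication pattern $\bM$, a restricted form of the immediate snapshot. Its events are the chains of faces under inclusion. So an event is the empty chain, a single face, or a pair $\{a\}\subset\{a,b\}$. In such an event, each agent reads the smallest face of the chain that contains her, and reads $A$ if there is none. The sets read in one event are nested, so they have a common member.

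\head{Certificates.} A \emph{certificate} for a switch model $\bE$ consists of an abelian group $L$, an endomorphism $T_e$ of $L$ for each event $e$, and a subgroup $L_q$ and an element $x_q\in L_q$ for each active agent $q$. Writing $T_C:=\sum_{e\in C}T_e$, we require:
\begin{itemize}
\item[(C1)] $T_E$ is the identity;
\item[(C2)] $T_CL_q\subseteq L_q$ for every $\sim_q$-class $C$, and $T_CL_q=0$ if $C$ is open;
\item[(C3)] $(x_q)_{q\in Q}$ is a non-zero flow.
\end{itemize}
One may think of $T$ as an operator-valued measure on events, of total mass one. Seen from $L_q$, every situation in which $q$ hears from somebody else has mass zero.

\begin{prop}\label{criterion}
Let $\bE$ be a switch model, let $\bM$ be the snapshot model of its network, and let $|V|\geq 3$. Then $\bE;\bM$ solves $2$-set agreement on $V$ if and only if $\bE$ has no certificate.
\end{prop}

The proof is in Appendix~\ref{appA}. One direction is a weighted count of executions. For the other, place three input values on a circle. The obstacle to agreement is that the inputs may wind around this circle along a cycle of the network. When there is no certificate, the active agents can jointly cancel all the winding numbers. The inputs then lift to the real line, where averaging brings them together.

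\begin{exam}
Let the network be a directed cycle, and let $\bE$ have a single event. If all agents read only themselves, then $L=L_q=\Z$ and $x_q=1$ give a certificate, and we recover a form of Sperner's Lemma. If some active agent $q$ reads everybody, then (C1) and (C2) force $x_q=0$. The whole flow then vanishes, so $2$-set agreement is solvable.
\end{exam}

\section{Certificates that compute}\label{compute}

The classes of one agent partition the events, which makes certificates awkward to program. We therefore pass through a more flexible format.

\head{Specifications.} Let $\Gamma$ be a network with set of arrows $I$. A \emph{specification} on $\Gamma$ consists of a finite set $\Theta$ of \emph{symbols}, including a special symbol $\one$, and two finite sets $U_i,W_i$ for each $i\in I$. The members of these sets are non-zero formal integer combinations of symbols.

A \emph{solution} consists of an abelian group $L$, subgroups $L_i$, a non-zero flow with $x_i\in L_i$, and an interpretation of the symbols as endomorphisms of $L$, with $\one$ the identity. It must satisfy
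$$uL_i\subseteq L_i\ \text{ for all }u\in U_i,\qquad\qquad wL_i=0\ \text{ for all }w\in W_i.$$

A specification never mentions a product of two symbols. But products act on the flow, because the subgroups $L_i$ are closed under the operators in $U_i$. This is enough for undecidability.

\begin{prop}\label{spec}
There is a fixed network $\Gamma$ such that the set of specifications on $\Gamma$ that have no solution is $\Sigma^0_1$-hard.
\end{prop}

Next, a team of four active agents can enforce the conditions attached to one arrow.

\begin{prop}\label{realize}
Let $\Gamma'$ be obtained from a network $\Gamma$ by replacing each arrow by a directed path of four arrows. From a specification on $\Gamma$ one can compute a switch model on $\Gamma'$ that has a certificate if and only if the specification has a solution.
\end{prop}

Both proofs are in Appendix~\ref{appB}.

\section{Back to communication graphs}\label{graphs}

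In a reading event model, an agent may observe more about the event than the set of agents she reads. This extra information can be simulated by giving her several copies, and letting her see which of them she hears from.

\begin{prop}\label{copies}
From a separated reading event model $\bF$ one can compute a communication pattern $\bF^\#$, on a larger set of agents, such that for all $k$, $V$ and $r$: the model $\bF^r$ yields $k$-set agreement on $V$ if and only if $(\bF^\#)^r$ does.
\end{prop}

The proof is in Appendix~\ref{appC}. We can now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Both problems are in $\Sigma^0_1$, by exhaustive search for each number of rounds. For hardness, start from a specification on the network of Proposition~\ref{spec}. Let $\bE$ be the switch model given by Proposition~\ref{realize}, and put $\bF:=\bE;\bM$. This is a separated model on a fixed set of agents. By Proposition~\ref{criterion}, for each finite set of at least three values, $\bF$ solves $2$-set agreement iff the specification has no solution.

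Now add $k-2$ agents who read only themselves, are read by nobody else, and cannot tell events apart. Call the result $\bF_k$. If $\bF$ solves $2$-set agreement on $V$, then $\bF_k$ solves $k$-set agreement on $V$, with the new agents choosing their own inputs.

Conversely, suppose that $\bF_k$ solves $k$-set agreement on $V$, where we may assume $V\supseteq\{0,\ldots,k\}$. Give the new agents the inputs $3,\ldots,k$, and give the old agents arbitrary inputs in $\{0,1,2\}$. By Lemma~\ref{basic}(i), the new agents choose their own inputs and the old agents choose inputs of old agents. So the old agents choose at most two values, and $\bF$ solves $2$-set agreement on $\{0,1,2\}$.

This proves part 2. Part 1 follows by applying Proposition~\ref{copies} to $\bF_k$.
\end{proof}

\section{Knowing is easier than agreeing}\label{know}

The logic $LCd{\preceq}$ of \cite{BS20} is built from atoms, Boolean connectives, comparisons $B\preceq C$, and operators $Cd_{\mathcal B}$ for families $\mathcal B$ of groups. A comparison $B\preceq C$ holds at a state if its $\sim_B$-class is included in its $\sim_C$-class. The \emph{common distributed knowledge} operator $Cd_{\mathcal B}$ is the modality for the equivalence relation $\sim^{\mathcal B}$ generated by the $\sim_B$ with $B\in\mathcal B$. Distributed knowledge and common knowledge $C_B$ are special cases.

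Let the atom $p_{a,v}$ say that $a$ has input $v$. Then $\bG$ yields consensus iff
$$\bigvee_{v\in V}C_A\bigvee_{a\in A}p_{a,v}$$
holds throughout $\bI_V\otimes\bG$. One might hope that some level of common distributed knowledge does the same for $2$-set agreement. However, all goals of this kind are decidable.

\begin{prop}\label{goals}
Given a finite epistemic model $\bS$, a reading event model $\bE$ and a formula $\varphi$ of $LCd{\preceq}$, it is decidable whether $\varphi$ holds throughout $\bS\otimes\bE^r$ for some $r\geq1$.
\end{prop}

The short proof is in Appendix~\ref{appC}. Together with Theorem~\ref{mainthm}, it gives:

\begin{cor}\label{noformula}
Take $k$, $V$ and the agents as in part 2 of Theorem~\ref{mainthm}. There is no formula $\varphi$ of $LCd{\preceq}$ such that, for all $\bE$, the model $\bE$ solves $k$-set agreement on $V$ iff $\varphi$ holds throughout some $\bI_V\otimes\bE^r$. This remains true if $\varphi$ may be computed from $\bE$.
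\end{cor}

\section{Comparison with other work}\label{compare}

Reading events were introduced in \cite{BS20} and developed further in \cite{BS24,BS26}. Their connection with oblivious adversaries is spelled out in \cite{CDRV}. Those papers mainly concern axiomatizations for finite sequences of events. Our question concerns unbounded repetition, and we do not address their axiomatization problems.

\medskip

The closest earlier result is the characterization of \emph{consensus} in \cite{CGP}. An explicit decision procedure and bounds on the number of rounds, which can be exponential, are given in \cite{WPRSS}. For \emph{set agreement}, Godard and Perdereau \cite{GP} treat networks with a bounded number of lost messages per round, Casta\~neda et al.\ \cite{CFPRRT} treat a known communication graph, and Shimi and Casta\~neda \cite{SC} give bounds for adversaries closed under adding edges. Solvability is also decidable for shared memory with a collection of set-consensus objects \cite{DFGK}. Theorem~\ref{mainthm} shows that no effective characterization covers all oblivious adversaries. It also answers the question of \cite{AG} negatively, whenever the power of an adversary is taken to include which set agreement tasks it solves.

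\medskip

Earlier \emph{undecidability} results fix the communication model and vary the goal. Gafni and Koutsoupias \cite{GK} and Herlihy and Rajsbaum \cite{HR} encode the contractibility of loops in the output complex of a task. Recent results of this kind concern approximate agreement on a given graph \cite{RV} and synthesis from a given temporal specification \cite{Bollig}. That method does not apply directly to $2$-set agreement. Its output complex is a graph, where contractibility is decidable.

The epistemic approach to task solvability is developed in \cite{GLR}. For the immediate snapshot, Hoshino \cite{Ho} shows that certain epistemic languages contain no obstruction to set agreement, while Nishimura \cite{Ni} gives one in an epistemic $\mu$-calculus. Corollary~\ref{noformula} is a limitation of a different kind, concerning characterizations that hold for all event models.

\medskip

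Several \emph{ingredients} have known sources. Our impossibility argument extends the Sperner-type proofs of \cite{BG,HS,SZ}, in the counting form of \cite{AC}. Convergence of averaging when the sets read have a common member is standard \cite{CFN}. Encoding word problems by configurations of subgroups is an old technique, see e.g.\ \cite{Baur}. The construction was suggested by the cohomological dimension theory of self-similar spaces \cite{Dr} and by the representation of finitely presented algebras in \cite{NRS}, though we use no result from either. The new steps are the exact criterion by operator-valued certificates, and the realization of arbitrary specifications by reading events.

\medskip

We leave two questions open. Is the problem still undecidable for patterns consisting only of immediate snapshot graphs? And for arbitrarily large $K$, is it undecidable to distinguish patterns that solve $2$-set agreement from those that fail to solve even $K$-set agreement?

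\appendix

\section{Certificates and set agreement}\label{appA}

We first prove Lemma~\ref{basic}, and then the two directions of Proposition~\ref{criterion}. Call a map between epistemic models a \emph{morphism} if it preserves every $\sim_a$. By (\ref{update}), a morphism $\bS\to\bS'$ induces a morphism $\bS\otimes\bG\to\bS'\otimes\bG$ for every event model $\bG$.

\begin{proof}[Proof of Lemma~\ref{basic}]
(i) Let $t$ agree with $s$ on $\ul g(a)$, and equal $s(a)$ elsewhere. Then $(s,g)\sim_a(t,g)$, so $\delta_a(s,g)=\delta_a(t,g)\in t(A)=s(\ul g(a))$.

(ii) The projection $\bS\otimes\bH\to\bS$ is a morphism, since every agent reads herself. So forgetting an inserted factor is a morphism that preserves inputs. Pull the decision functions back along it.
\end{proof}

For the rest of this appendix, fix a network, its snapshot model $\bM$, and a switch model $\bE$ on it.

\subsection{From a certificate to impossibility}

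Suppose that $\bE$ has a certificate. We attach a subgroup $L_B$ to every face $B$. It is $L_q$ if $B$ contains the active agent $q$, and it is $L$ if $B$ is a passive singleton. Note that $L_B\subseteq L_{\{a\}}$ for $a\in B$.

Call an event model $\bG$ \emph{transparent} if there are endomorphisms $T_g$ of $L$, one for each event, such that:
\begin{itemize}
\item their sum is the identity;
\item for every face $B$ and every $\sim_B$-class $C$, we have $T_CL_B\subseteq L_B$, and $T_CL_B=0$ if $C$ is open.
\end{itemize}

\begin{lem}\label{transparent}
Every power of $\bE;\bM$ is transparent.
\end{lem}

\begin{proof}
We show that $\bE$ and $\bM$ are transparent, and that composition preserves transparency.

\emph{The model $\bE$.} A face containing the active agent $q$ has the same open and closed classes as $q$, so (C2) applies. A passive singleton has the single closed class $E$, so (C1) applies.

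\emph{The model $\bM$.} We use integer scalars. Let $\deg(a)$ be the number of links containing $a$. Give weight $1$ to each chain $\{a\}\subset\{a,b\}$, weight $-1$ to each chain consisting of one link, and weight $1-\deg(a)$ to the chain consisting of $\{a\}$. Choose the weight of the empty chain so that the total is $1$. Scalars preserve all subgroups, so it suffices to show that each open class of a face $B$ has weight $0$.

The closed classes of $B$ have total weight $1$. Indeed, this total is $(1-\deg(a))+\deg(a)$ if $B=\{a\}$, and $1+1-1$ if $B$ is a link. The open classes are of three kinds.
\begin{itemize}
\item Some $a\in B$ reads a link $\{a,c\}\neq B$. The class consists of the chains $\{a,c\}$ and $\{c\}\subset\{a,c\}$, so it has weight $0$.
\item $B=\{a,b\}$, where $a$ reads $\{a\}$ and $b$ reads $A$. The class consists of the chain $\{a\}$ and the $\deg(a)-1$ chains $\{a\}\subset\{a,c\}$ with $c\neq b$, so it has weight $0$.
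\item All members of $B$ read $A$. This is the only remaining class, so it has weight $1-1=0$.
\end{itemize}

\emph{Composition.} Let $\bG$ and $\bH$ be transparent, and put $T_{g;h}:=T_gT_h$. These operators sum to the identity. By (\ref{update}), the $\sim_B$-class of $g;h$ is $C\times D$, where $D$ is the $\sim_B$-class of $h$ and $C$ is the $\sim_{\ul h(B)}$-class of $g$. Its operator is $T_CT_D$. If $D$ is open, this kills $L_B$. If $D$ is closed, then $C$ is a $\sim_B$-class, and $C\times D$ is open iff $C$ is. In that case $T_CT_DL_B\subseteq T_CL_B$, which gives both requirements.
\end{proof}

\begin{lem}\label{sperner}
No transparent model $\bG$ yields $2$-set agreement on a set of at least three values.
\end{lem}

\begin{proof}
For a function $\phi$ from the events of $\bG$ to $\Z$, and for $y\in L$, write $\langle\phi,y\rangle:=\sum_g\phi(g)T_gy$. Transparency has the following consequence.
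\begin{itemize}
\item[$(*)$] Let $\phi$ be known to a face $B$, and let $y\in L_B$. Then $\langle\phi,y\rangle$ depends only on the values of $\phi$ on the closed classes of $B$. If these values all equal $c$, then $\langle\phi,y\rangle=cy$.
\end{itemize}

Suppose that decision functions exist, and call three of the values $0,1,2$. Choose $q_0$ with $x_{q_0}\neq 0$. Fix the input $s$ with $s(q_0^-)=0$, $s(q_0)=1$, and $s(a)=2$ for all other agents. We regard each $\delta_a$ as a function of the event alone.

Put $\omega(0,1):=1$ and $\omega(1,0):=-1$, and let $\omega$ vanish on all other pairs. Put $\phi_{ab}(g):=\omega(\delta_a(g),\delta_b(g))$. This function is known to $\{a,b\}$.

At most two values are chosen in an event $g$. If they lie in $\{0,1\}$, then $\phi_{ab}(g)=\delta_b(g)-\delta_a(g)$ for all $a,b$. Otherwise $\phi_{ab}(g)=0$ for all $a,b$. In both cases, (\ref{flow}) gives $\sum_q(\phi_{q^-q}(g)+\phi_{qq^+}(g))\,x_q=0$. Applying $T_g$ and summing over $g$, we get
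\begin{equation}\label{count}
\sum_{q\in Q}\bigl(\langle\phi_{q^-q},x_q\rangle+\langle\phi_{qq^+},x_q\rangle\bigr)=0.
\end{equation}

On a closed class of a link $\{a,b\}$, both decisions lie in $\{s(a),s(b)\}$, by Lemma~\ref{basic}(i). So $\phi_{ab}$ vanishes on the closed classes of every link other than $\{q_0^-,q_0\}$. By $(*)$, the corresponding terms of (\ref{count}) are zero.

Now let $a=q_0^-$ and $b=q_0$. Let $\psi_a$ and $\psi_b$ be the indicator functions of $\delta_a=0$ and $\delta_b=0$. On the closed classes of $\{a,b\}$ we have $\phi_{ab}=\psi_a-\psi_b$. So by $(*)$ the remaining term is $\langle\psi_a,x_{q_0}\rangle-\langle\psi_b,x_{q_0}\rangle$. By Lemma~\ref{basic}(i), $\psi_a=1$ on the closed classes of $\{a\}$, and $\psi_b=0$ on those of $\{b\}$. By $(*)$ again, the term equals $x_{q_0}$. So (\ref{count}) says that $x_{q_0}=0$, a contradiction.
\end{proof}

These two lemmas prove the ``only if'' direction of Proposition~\ref{criterion}.

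\subsection{From the absence of certificates to an algorithm}

Call a function $g:E^r\to\Z$ \emph{admissible for} an active agent $q$ if, in $\bE^r$, it is known to $q$ and vanishes on her closed classes. Such a function remains admissible when regarded as a function on $E^{r+1}$ that ignores the last round. Note that in each event of $\bE^r$, the agent $q$ reads either $\{q\}$ or $A$.

\begin{lem}\label{compact}
If $\bE$ has no certificate, then there is an $r$ with the following property. For every $m\in\Z^Q$ there are functions $g_q:E^r\to\Z$, with $g_q$ admissible for $q$, such that for every $\bar e\in E^r$ the vector $(m_q-g_q(\bar e))_{q\in Q}$ has the form $dh$.
\end{lem}

\begin{proof}
Let $N$ be the quotient of $\Z^Q$ by the subgroup of all $dh$, and let $\theta_q\in N$ be the class of the $q$-th basis vector. By (\ref{flow}), $(\theta_q)_q$ is a flow. Let $\Omega$ be the group of functions $E^{\mathbb N}\to N$ that depend on finitely many coordinates. Let $J\subseteq\Omega$ be the subgroup of all sums $\sum_qg_q\theta_q$, with each $g_q$ admissible for $q$.

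If every constant function $\theta_q$ lies in $J$, the lemma follows by taking a common $r$ and forming integer combinations. So suppose that $\theta_{q_0}\notin J$. We construct a certificate.

Characters separate the points of an abelian group. So there is a homomorphism $\chi:\Omega\to\mathbb R/\Z$ that vanishes on $J$ and has $\chi(\theta_{q_0})\neq0$. Fix a non-principal ultrafilter $\mathcal U$ on $\mathbb N$. For $\nu\in N$ and sets $C_1,\ldots,C_l\subseteq E$, where $l\geq 0$, put
$$\Phi(C_1,\ldots,C_l;\nu):=\lim_{t_1\to\mathcal U}\cdots\lim_{t_l\to\mathcal U}\ \chi\bigl([e_{t_1}\in C_1,\ldots,e_{t_l}\in C_l]\cdot\nu\bigr).$$
The bracket denotes an indicator function of $(e_t)_t\in E^{\mathbb N}$. The limits exist because $\mathbb R/\Z$ is compact, and they depend only on the tuples with $t_1<\cdots<t_l$. The function $\Phi$ is additive in $\nu$ and finitely additive in each $C_j$. It has two further properties.
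\begin{enumerate}
\item[(a)] An argument $C_j=E$ can be deleted without changing the value.
\item[(b)] If $C_j$ is an open $\sim_q$-class and $C_{j+1},\ldots,C_l$ are $\sim_q$-classes, then $\Phi(C_1,\ldots,C_l;\theta_q)=0$.
\end{enumerate}
Property (a) holds because $t_j$ is then a dummy variable.

For (b), it suffices to show that the indicator is admissible for $q$ when $t_1<\cdots<t_l$. It vanishes unless $q$ reads everybody in round $t_j$, so it vanishes on her closed classes. Now let $\bar e\sim_q\bar f$, with the indicator equal to $1$ at $\bar e$. By (\ref{update}), equally long prefixes of $\bar e$ and $\bar f$ are $\sim_q$-related, so $e_t\sim_qf_t$ for all $t$. Since $q$ reads $A$ in round $t_j$, the prefixes before that round are $\sim_A$-related. They are equal, because $\bE$ is separated. So the indicator is also $1$ at $\bar f$.

Let $P:=\Z\langle E\rangle\otimes N$, where $\Z\langle E\rangle$ is the free ring with the finite words over $E$ as its basis. Define a homomorphism $\Phi:P\to\mathbb R/\Z$ by
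$$\Phi(e_1\cdots e_l\otimes\nu):=\Phi(\{e_1\},\ldots,\{e_l\};\nu).$$
Let $K$ be the set of $y\in P$ such that $\Phi(wy)=0$ for all words $w$. This is a left submodule of $P$.

Put $L:=P/K$, let $T_e$ be left multiplication by $e$, and let $x_q$ be the class of $1\otimes\theta_q$. Let $L_q$ be generated by all elements $T_{C_1}\cdots T_{C_l}x_q$, where $l\geq0$ and the $C_j$ are $\sim_q$-classes. Then (a) gives (C1), and (b) gives (C2). The $x_q$ form a flow. Finally, $x_{q_0}\neq0$ because $\Phi(1\otimes\theta_{q_0})=\chi(\theta_{q_0})\neq0$.
\end{proof}

\begin{lem}\label{three}
If $\bE$ has no certificate, then $\bE^r;\bM^t$ yields $2$-set agreement on $\{0,1,2\}$, for some $r$ and $t$.
\end{lem}

\begin{proof}
Take $r$ from Lemma~\ref{compact}, and write $\bI$ for the input model. A \emph{lift} on an epistemic model assigns to each state $w$ a function $h_w:A\to\mathbb R$, subject to the following condition. If $B$ is a face or $B=A$, and $w\sim_Bw'$, then $h_w-h_{w'}$ is constant on $B$ and its value there lies in $3\Z$.

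\emph{Step 1: a lift on $\bI\otimes\bE^r$.} For an input $s$ and agents $a,b$, let $c_s(a,b)\in\{-1,0,1\}$ be congruent to $s(b)-s(a)$ modulo $3$. For each $s$ we choose admissible functions $g_q^s$, and for each state $(s,\bar e)$ an integer function $h\equiv s\pmod 3$, such that for all $q$
\begin{equation}\label{lift}
h(q)-h(q^-)=c_s(q^-,q),\qquad h(q^+)-h(q)=c_s(q,q^+)-3g_q^s(\bar e).
\end{equation}

If $s$ omits a value, take $g_q^s=0$ and let $h$ take its values in two consecutive integers. Otherwise, define $m\in\Z^Q$ by
$$3m_q=c_s(q^-,q)+c_s(q,q^+)-s(q^+)+s(q^-),$$
and take the $g_q^s$ from Lemma~\ref{compact}. Given $\bar e$, write $m-g^s(\bar e)=dh_0$. Put $h(u):=s(u)+3h_0(u)$ for passive $u$, and $h(q):=h(q^-)+c_s(q^-,q)$ for active $q$. Then (\ref{lift}) holds.

The number $g_q^s(\bar e)$ is known to $q$ in $\bI\otimes\bE^r$. Indeed, either she has read only herself and it is $0$, or she has read everybody and knows $s$. So by (\ref{lift}), each link knows the difference between its two values of $h$. Each agent knows her own value modulo $3$, and $\sim_A$ is the identity. Hence we have a lift.

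\emph{Step 2: averaging.} Given a lift on $\bS$, define one on $\bS\otimes\bM$ by letting $h_{(w,\sigma)}(a)$ be the average of $h_w$ over $\ul\sigma(a)$. To check the condition, let $B$ be a face or $A$, and let $(w,\sigma)\sim_B(w',\sigma')$. The sets read in $\sigma$ are nested, so $B':=\ul\sigma(B)$ is a face or $A$. Since $w\sim_{B'}w'$, the difference $h_w-h_{w'}$ is a constant in $3\Z$ on $B'$. Each $a\in B$ averages over the same subset of $B'$ in both states. So the new difference on $B$ is the same constant.

The new values lie between the old minimum and maximum. Also, all the averages in one event give weight at least $1/|A|$ to one common agent. So the spread $\max h-\min h$ is multiplied by at most $1-1/|A|$. There are finitely many states in Step 1, so after some number $t$ of rounds the spread is below $1$ at every state.

\emph{Step 3: deciding.} Let $a$ choose $\lfloor h(a)\rfloor\bmod 3$. This value is known to $a$, by the lift condition for $\{a\}$. At most two values are chosen, because the spread is below $1$. If $s$ uses all three values, Validity is trivial. Otherwise the function $h$ of Step 1 took only one value or two consecutive values. The final $\lfloor h(a)\rfloor$ is then one of these, so it is congruent to an input.
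\end{proof}

\begin{proof}[Proof of the ``if'' direction of Proposition~\ref{criterion}]
Let $\bG:=\bE^r;\bM^t$ be as in Lemma~\ref{three}, and order $V$ linearly. After one round of $\bM$, give each agent the \emph{rank} $0$, $1$ or $2$, according to whether she has read a singleton, a link or $A$. Let her \emph{proposal} be the least input she has read. In any one state, agents of equal rank have read the same set, so they have the same proposal.

The ranks define a morphism $\bI_V\otimes\bM\to\bI_{\{0,1,2\}}$. So the agents can use $\bG$ to choose at most two ranks. By Lemma~\ref{basic}(i), the rank chosen by $a$ belongs to an agent $b$ whom she reads during $\bG$. By (\ref{update}), she knows the rank and the proposal of every such agent, and she outputs the proposal of $b$.

Thus $\bM;\bE^r;\bM^t$ yields $2$-set agreement on $V$. By Lemma~\ref{basic}(ii), so does $(\bE;\bM)^{r+t+1}$.
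\end{proof}

The proposals also show that $\bM$, and hence $\bE;\bM$, yields $3$-set agreement.

\section{From rings to switch models}\label{appB}

\subsection{From rings to specifications}

We prove Proposition~\ref{spec}. We use the following classical fact: \emph{there is a finitely presented monoid $\mathcal M$ whose word problem is $\Sigma^0_1$-complete}. It is obtained by applying the construction of Post \cite{Post} to a universal machine.

Let $\xi_1,\ldots,\xi_{n-2}$ be the generators of $\mathcal M$, and take two more letters $\xi_{n-1},\xi_n$. Given words $w_1,w_2$ in the generators, let $\mathcal F$ consist of the following non-commutative polynomials: $l-l'$ for each non-trivial defining relation $l=l'$ of $\mathcal M$, and $\xi_{n-1}(w_1-w_2)\xi_n-1$. Let $\Lambda$ be the quotient of the free ring $\Z\langle\xi_1,\ldots,\xi_n\rangle$ by the two-sided ideal generated by $\mathcal F$.

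\begin{lem}\label{ring}
$\Lambda=0$ if and only if $w_1=w_2$ in $\mathcal M$.
\end{lem}

\begin{proof}
If $w_1=w_2$ in $\mathcal M$, the last polynomial gives $1=0$. Otherwise, let $X$ be the free abelian group on $\mathcal M\times\mathbb N$, with $\mathcal M$ acting on the first coordinate by left multiplication. Enumerate the basis of $X$ as $y_0,y_1,\ldots$. Let $\xi_n$ send $y_j$ to $(1,j)$. Let $\xi_{n-1}$ send $(w_1,j)$ to $y_j$, and send all other basis elements to $0$. Then all of $\mathcal F$ acts as zero, so $X$ is a non-zero $\Lambda$-module.
\end{proof}

It remains to compute from $\mathcal F$ a specification that has a solution iff $\Lambda\neq0$.

\head{The network.} The network $\Gamma$ has nodes $1,2,3,4$ and the following arrows, where $1\leq j\leq n$:
$$o:1\to2,\quad z:3\to1,\quad z_j:1\to3,\quad p_j:3\to2,\quad p:2\to4,\quad p':4\to3.$$
It does not depend on $w_1,w_2$. We denote the value of a flow on an arrow by the name of that arrow, and we put $p'_j:=p_j$. The flow condition then says exactly that
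\begin{equation}\label{kirchhoff}
y=o+y_1+\cdots+y_n\qquad\text{for each }y\in\{z,p,p'\}.
\end{equation}

\head{The specification.} Let $\Pi$ be the set of all prefixes of the letters $\xi_j$ and of the monomials occurring in $\mathcal F$. We take the following symbols:
\begin{itemize}
\item $\alpha_w$ for $w\in\Pi$, where $\alpha_w=\one$ for the empty word;
\item $\mu_j,\nu_j,\beta_j$ for $1\leq j\leq n$, and $\gamma_{w,j}$ whenever $w\xi_j\in\Pi$;
\item a separate symbol $\tau$ for each \emph{rule} $(y,j,v,v')$ in Table~\ref{rules}.
\end{itemize}

\begin{table}[h]
\centering
\begin{tabular}{lllll}
\toprule
 & $y$ & $v$ & $v'$ & range\\
\midrule
(R1) & $z$ & $\mu_j$ & $\one$ & $1\leq j\leq n$\\
(R2) & $z$ & $\one$ & $\nu_j$ & $1\leq j\leq n$\\
(R3) & $p$ & $\beta_j$ & $\one$ & $1\leq j\leq n$\\
(R4) & $z$ & $\gamma_{w,j}$ & $\alpha_{w\xi_j}$ & $w\xi_j\in\Pi$\\
(R5) & $p'$ & $\gamma_{w,j}$ & $\alpha_w$ & $w\xi_j\in\Pi$\\
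\bottomrule
\end{tabular}
\caption{The rules $(y,j,v,v')$.}\label{rules}
\end{table}

We put $U_{p'}:=\emptyset$, and $U_i:=\{\alpha_w:w\in\Pi\}$ for every other arrow $i$. The sets $W_i$ contain exactly the following elements. For each $\sum_wc_ww\in\mathcal F$, the combination $\sum_wc_w\alpha_w$ is in $W_o$. For each rule $(y,j,v,v')$, with its symbol $\tau$, we have
$$\tau-v\in W_o,\qquad\tau+v'\in W_{y_j},\qquad\tau\in W_{y_l}\ \ (l\neq j),\qquad\tau\in W_y.$$

\begin{lem}
If $\Lambda\neq0$, then the specification has a solution.
\end{lem}

\begin{proof}
Let $L:=\Lambda^{n+1}$, with basis $\bb_0,\ldots,\bb_n$. Put $o:=\bb_0$, $z_j:=\bb_j$ and $p_j:=\xi_j\bb_j$, and define $z,p,p'$ by (\ref{kirchhoff}). This is a non-zero flow. Take
$$L_o:=\Lambda\bb_0,\quad L_{z_j}=L_{p_j}:=\Lambda\bb_j,\quad L_z:=\Lambda z,\quad L_p:=\Lambda p,\quad L_{p'}:=\Z p.$$
Let $\alpha_w$ be left multiplication by $w$. This satisfies the conditions for the sets $U_i$, and those coming from $\mathcal F$.

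On a vector $(\lambda_0,\ldots,\lambda_n)$, let $\mu_j$, $\nu_j$, $\beta_j$ and $\gamma_{w,j}$ take the respective values
$$\lambda_0\bb_j,\qquad\lambda_j\bb_0,\qquad\lambda_0\xi_j\bb_j,\qquad w\xi_j\lambda_0\bb_j.$$
Let the symbol $\tau$ of a rule $(y,j,v,v')$ take the value $v(\lambda_0\bb_0)-v'(\lambda_j\bb_j)$. The conditions that the rule puts in $W_o$ and in the sets $W_{y_l}$, for all $l$, then hold by definition.

It remains to check that $\tau$ kills $L_y$. On $\lambda z=(\lambda,\ldots,\lambda)$, the two terms of $\tau$ both equal $\lambda\bb_j$ for (R1), $\lambda\bb_0$ for (R2), and $w\xi_j\lambda\bb_j$ for (R4). On $\lambda p=(\lambda,\lambda\xi_1,\ldots,\lambda\xi_n)$, they both equal $\lambda\xi_j\bb_j$ for (R3). On $p$, they both equal $w\xi_j\bb_j$ for (R5).
\end{proof}

\begin{lem}
If the specification has a solution, then $\Lambda\neq0$.
\end{lem}

\begin{proof}
Let $R$ be the ring of endomorphisms of $L$ generated by the $\alpha_w$. It preserves $L_i$ for every $i\neq p'$. Take a rule $(y,j,v,v')$ and an element $\rho\in R$, where $\rho=1$ if $y=p'$. Applying $\tau\rho$ to (\ref{kirchhoff}), we get
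\begin{equation}\label{ruleeq}
v\rho\,o=v'\rho\,y_j.
\end{equation}

Let $\mathfrak a:=\{\rho\in R:\rho\,o=0\}$, which is a left ideal of $R$. The instances of (\ref{ruleeq}) give the following facts.
\begin{itemize}
\item By (R1) and (R2), $\rho z_j=0$ iff $\rho\in\mathfrak a$.
\item By (R3), $\rho p_j=0$ for all $\rho\in\mathfrak a$.
\item By (R4) and (R5) with $\rho=1$, we have $\alpha_{w\xi_j}z_j=\alpha_wp_j$ whenever $w\xi_j\in\Pi$. In particular, $p_j=\alpha_{\xi_j}z_j$.
\end{itemize}
If $\rho\in\mathfrak a$, then $\rho\alpha_{\xi_j}z_j=\rho p_j=0$. So $\mathfrak a$ is closed under right multiplication by each $\alpha_{\xi_j}$. Also, $\alpha_{w\xi_j}-\alpha_w\alpha_{\xi_j}$ kills $z_j$, so it lies in $\mathfrak a$.

Let $\kappa:\Z\langle\xi_1,\ldots,\xi_n\rangle\to R$ be the ring homomorphism with $\kappa(\xi_j)=\alpha_{\xi_j}$. Then $\kappa^{-1}(\mathfrak a)$ is a two-sided ideal. By induction on $w\in\Pi$ we have $\alpha_w-\kappa(w)\in\mathfrak a$, because
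$$\alpha_{w\xi_j}-\kappa(w\xi_j)=(\alpha_{w\xi_j}-\alpha_w\alpha_{\xi_j})+(\alpha_w-\kappa(w))\alpha_{\xi_j}.$$
For each $\sum c_ww\in\mathcal F$, the operator $\sum c_w\alpha_w$ kills $o$. It follows that $\mathcal F\subseteq\kappa^{-1}(\mathfrak a)$.

If $\Lambda$ were zero, we would therefore have $1\in\mathfrak a$. Then $o$ and all $z_j$ and $p_j$ would vanish. By (\ref{kirchhoff}) the whole flow would be zero, a contradiction.
\end{proof}

Together with Lemma~\ref{ring}, these two lemmas prove Proposition~\ref{spec}.

\subsection{From specifications to switch models}

\begin{proof}[Proof of Proposition~\ref{realize}]
For a combination $v$ of symbols, let $\|v\|$ be the sum of the absolute values of its coefficients. Choose an integer $H$ with $H>\sum_{u\in U_i}\|u\|+\sum_{w\in W_i}\|w\|$ for all $i$.

\emph{Events.} Put $N_b:=4H$ for each symbol $b\neq\one$, and $N_\one:=4H+1$. The events are all $(b,t)$ with $b\in\Theta$ and $1\leq t\leq N_b$. The \emph{weight} of $(b,t)$ is $(-1)^{t-1}b$, and the weight of a set of events is the sum of the weights of its members. The set of all events has weight $\one$.

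The \emph{pairs} $\{(b,t),(b,t+1)\}$, for $1\leq t<N_b$, have weight $0$. Divide them into four batches, according to the parity of $t$ and to whether $t\leq2H$. The pairs in one batch are disjoint. For each symbol $b$, a batch leaves uncovered at least $H-1$ events of weight $b$ and at least $H-1$ events of weight $-b$.

\emph{Classes.} Let $q$ be the $j$-th arrow on the path that replaces the arrow $i$. Her classes are the following:
\begin{itemize}
\item the pairs of the $j$-th batch, which are open;
\item one open class of weight $w$ for each $w\in W_i$;
\item one closed class of weight $u$ for each $u\in U_i$;
\item one closed class containing all remaining events, if there are any.
\end{itemize}
By the choice of $H$, the classes of the second and third kinds can be chosen disjointly among the uncovered events. The agent reads $A$ in her open classes, and only herself in her closed ones. Passive agents are as in the definition of a switch model. For any two distinct events, some pair contains exactly one of them. So the model is separated.

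\emph{From a solution to a certificate.} Let $T_e$ be the interpretation of the weight of $e$. For $q$ on the path replacing $i$, put $L_q:=L_i$ and $x_q:=x_i$. Conditions (C1) and (C3) are clear. The open classes of $q$ kill $L_i$, and her classes of the third kind preserve it. The operator of the last class is the identity minus the operators of the other classes, so it also preserves $L_i$. Thus (C2) holds.

\emph{From a certificate to a solution.} The flow has the same value $x_i$ on the four arrows replacing $i$. Let $L_i$ be the intersection of their four subgroups, so that $x_i\in L_i$. Interpret each symbol $b\neq\one$ as $T_{(b,1)}$, and $\one$ as the identity.

Every pair is an open class for one of these four agents. So on $L_i$ we have $T_{(b,t)}=(-1)^{t-1}T_{(b,1)}$. Summing over all events and using (C1), we see that $T_{(\one,1)}$ is the identity on $L_i$. Hence, for every set $C$ of events, $T_C$ agrees on $L_i$ with the interpretation of the weight of $C$.

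By (C2), each $w\in W_i$ therefore kills $L_i$. Likewise, each $u\in U_i$ maps $L_i$ into each of the four subgroups, and hence into $L_i$.
\end{proof}

\section{Communication graphs and epistemic goals}\label{appC}

\begin{proof}[Proof of Proposition~\ref{copies}]
For each agent $a$, give her $\sim_a$-classes in $\bF$ distinct numbers in $\{1,\ldots,m\}$, for a large enough $m$. The new agents are the \emph{copies} $(a,j)$, where $a\in A$ and $-m\leq j\leq m$. The events are those of $\bF$. If the $\sim_a$-class of $e$ has number $c$, then in $e$ the copy $(a,j)$ reads
$$\{(a,j),(a,c),(a,-c)\}\ \cup\ \{(b,0):b\in\ul e(a)\}.$$
This set determines $c$, as the only positive number for which it contains both $(a,c)$ and $(a,-c)$. Conversely, $c$ determines the set. So $(a,j)$ reads the same set in $e$ and $f$ iff $e\sim_af$. Since $\bF$ is separated, we obtain a communication pattern $\bF^\#$.

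Suppose that $\bF^r$ yields $k$-set agreement. For an input $s$ of the copies, put $s_0(a):=s(a,0)$. We claim that
$$(s,\bar e)\sim_{(a,j)}(t,\bar f)\quad\text{implies}\quad(s_0,\bar e)\sim_a(t_0,\bar f).$$
Before the first round, this holds for $j=0$. If it holds for $j=0$ at some stage, then by (\ref{update}) it holds for all $j$ one round later, since $(a,j)$ reads $(b,0)$ for every $b\in\ul e(a)$. So each copy $(a,j)$ can choose the value $\delta_a(s_0,\bar e)$.

Conversely, suppose that $(\bF^\#)^r$ yields $k$-set agreement. For an input $s$ of the original agents, put $s^\#(a,j):=s(a)$. The copy $(a,j)$ reads only copies of agents in $\ul e(a)$. So, by (\ref{update}) and induction on the number of rounds,
$$(s,\bar e)\sim_a(t,\bar f)\quad\text{implies}\quad(s^\#,\bar e)\sim_{(a,j)}(t^\#,\bar f)\ \text{ for all }j.$$
Hence $a$ can choose the value $\delta_{(a,0)}(s^\#,\bar e)$. Validity and Agreement are inherited in both directions.
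\end{proof}

\begin{proof}[Proof of Proposition~\ref{goals}]
As in \cite{BS20}, the formula $[e]\varphi$ holds at $s$ if $\varphi$ holds at $(s,e)$. The operator $[e]$ fixes atoms and commutes with the Boolean connectives. By (\ref{update}), $[e](B\preceq C)$ is equivalent to $\ul e(B)\preceq\ul e(C)$ if the $\sim_B$-class of $e$ is included in its $\sim_C$-class, and to $\bot$ otherwise. These laws are from \cite{BS20}. We need one more.\footnote{It is remarked in \cite{BS20} that common distributed knowledge has no reduction law for arbitrary reading events. The law below is nevertheless valid for the events defined there, because they have no preconditions.}

Let $K$ be the $\sim^{\mathcal B}$-class of $e$, and put $\mathcal B':=\{\ul f(B):f\in K,\ B\in\mathcal B\}$. Let $X$ be the $\sim^{\mathcal B'}$-class of $s$. We claim that the $\sim^{\mathcal B}$-class of $(s,e)$ is $X\times K$. By (\ref{update}), no $\sim_B$-step with $B\in\mathcal B$ leaves this set. Conversely, $(t,f)\sim_B(t,f')$ whenever $f\sim_Bf'$, and $(t,f)\sim_B(t',f)$ whenever $t\sim_{\ul f(B)}t'$. Steps of these two kinds connect all of $X\times K$. Hence
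$$[e]Cd_{\mathcal B}\varphi\ \longleftrightarrow\ \bigwedge_{f\in K}Cd_{\mathcal B'}[f]\varphi.$$

So from $\varphi$ we can compute a static formula equivalent to $\bigwedge_{e\in E}[e]\varphi$, with no new atoms and no greater modal depth. Put it in Boolean normal form at every depth, and call the result $\varphi'$. Only finitely many such normal forms exist for a given depth and a given finite set of atoms.

Define $\varphi_0:=\varphi$ and $\varphi_{r+1}:=\varphi_r'$. This sequence is computable and eventually periodic. By induction on $r$, for every model $\bS$, the formula $\varphi_r$ holds throughout $\bS$ iff $\varphi$ holds throughout $\bS\otimes\bE^r$. It therefore suffices to evaluate $\varphi_1,\varphi_2,\ldots$ on $\bS$ until the first repetition.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AG} Y.~Afek and E.~Gafni. Asynchrony from synchrony. ICDCN 2013. arXiv:1203.6096.

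\bibitem{AC} H.~Attiya and A.~Casta\~neda. A non-topological proof for the impossibility of $k$-set agreement. \emph{Theoretical Computer Science} 512, 2013.

\bibitem{BS20} A.~Baltag and S.~Smets. Learning what others know. LPAR 2020. arXiv:2109.07255.

\bibitem{BS24} A.~Baltag and S.~Smets. Logics for data exchange and communication. Advances in Modal Logic 2024.

\bibitem{BS26} A.~Baltag and S.~Smets. The logic of data access and data exchanges. Advances in Modal Logic 2026. arXiv:2606.31858.

\bibitem{Baur} W.~Baur. Decidability and undecidability of theories of abelian groups with predicates for subgroups. \emph{Compositio Mathematica} 31, 1975.

\bibitem{Bollig} B.~Bollig, P.~Bouyer-Decitre, M.~F\"ugger, D.~Ghosh, T.~Nowak and N.~Sznajder. Distributed LTL synthesis under arbitrary message adversaries. arXiv:2611.04561, 2026.

\bibitem{BG} E.~Borowsky and E.~Gafni. Generalized FLP impossibility result for $t$-resilient asynchronous computations. STOC 1993.

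\bibitem{CDRV} A.~Casta\~neda, H.~van Ditmarsch, D.~A.~Rosenblueth and D.~A.~Vel\'azquez. Communication pattern logic: epistemic and topological views. \emph{Journal of Philosophical Logic} 52, 2023. arXiv:2207.00823.

\bibitem{CFPRRT} A.~Casta\~neda, P.~Fraigniaud, A.~Paz, S.~Rajsbaum, M.~Roy and C.~Travers. A topological perspective on distributed network algorithms. \emph{Theoretical Computer Science} 849, 2021. arXiv:1907.03565.

\bibitem{CFN} B.~Charron-Bost, M.~F\"ugger and T.~Nowak. Approximate consensus in highly dynamic networks: the role of averaging algorithms. ICALP 2015.

\bibitem{Ch} S.~Chaudhuri. More choices allow more faults: set consensus problems in totally asynchronous systems. \emph{Information and Computation} 105, 1993.

\bibitem{CGP} \'E.~Coulouma, E.~Godard and J.~Peters. A characterization of oblivious message adversaries for which consensus is solvable. \emph{Theoretical Computer Science} 584, 2015.

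\bibitem{DFGK} C.~Delporte-Gallet, H.~Fauconnier, E.~Gafni and P.~Kuznetsov. Set-consensus collections are decidable. arXiv:1607.05635, 2016.

\bibitem{Dr} A.~N.~Dranishnikov. Cohomological dimension of Markov compacta. \emph{Topology and its Applications} 154, 2007.

\bibitem{GK} E.~Gafni and E.~Koutsoupias. Three-processor tasks are undecidable. \emph{SIAM Journal on Computing} 28, 1999.

\bibitem{GP} E.~Godard and E.~Perdereau. $k$-Set agreement in communication networks with omission faults. OPODIS 2016.

\bibitem{GLR} \'E.~Goubault, J.~Ledent and S.~Rajsbaum. A simplicial complex model for dynamic epistemic logic to study distributed task computability. \emph{Information and Computation} 278, 2021.

\bibitem{HR} M.~Herlihy and S.~Rajsbaum. The decidability of distributed decision tasks. STOC 1997.

\bibitem{HS} M.~Herlihy and N.~Shavit. The topological structure of asynchronous computability. \emph{Journal of the ACM} 46, 1999.

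\bibitem{Ho} S.~Hoshino. Determining existence of logical obstructions to the distributed task solvability. arXiv:2203.05153, 2022.

\bibitem{NRS} A.~Neeman, A.~Ranicki and A.~Schofield. Representations of algebras as universal localizations. \emph{Mathematical Proceedings of the Cambridge Philosophical Society} 136, 2004.

\bibitem{Ni} S.~Nishimura. Proving unsolvability of set agreement task with epistemic mu-calculus. arXiv:2205.06452, 2022.

\bibitem{Post} E.~L.~Post. Recursive unsolvability of a problem of Thue. \emph{Journal of Symbolic Logic} 12, 1947.

\bibitem{RV} J.~Rybicki and Y.~Verbitsky. Solvability of approximate agreement on graphs and simplicial complexes. arXiv:2606.24666, 2026.

\bibitem{SZ} M.~Saks and F.~Zaharoglou. Wait-free $k$-set agreement is impossible: the topology of public knowledge. \emph{SIAM Journal on Computing} 29, 2000.

\bibitem{SC} A.~Shimi and A.~Casta\~neda. $K$-set agreement bounds in round-based models through combinatorial topology. PODC 2020. arXiv:2003.02869.

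\bibitem{WPRSS} K.~Winkler, A.~Paz, H.~Rincon Galeana, S.~Schmid and U.~Schmid. The time complexity of consensus under oblivious message adversaries. \emph{Algorithmica} 86, 2024.

\end{thebibliography}

\end{document}
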